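\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{prop}{Proposition}
\newtheorem{corr}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sp}{\mathbb{S}_p}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\Chow}{\mathbf{Chow}}
\newcommand{\AV}{\mathbf{AV}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
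\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tunit}{\mathbf{1}}
\newcommand{\iso}{\cong}
\newcommand{\wequi}{\simeq}

\title{On Invertible Motivic Spectra Attached to Abelian Varieties\\ and the Integrality of Weil Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To every summand $V$ of a complex abelian variety cut out by a $p$-adic
idempotent we attach an invertible motivic spectrum $S^V$ with
$\ZZ_p$-coefficients, which depends only on the isogeny class of $V$. For
abelian varieties of Weil type, $S^V$ is a motivic sphere if and only if the
Weil classes satisfy the integral Hodge conjecture at $p$. Using power
operations we show that, in the presence of quaternionic multiplication and for
an explicit infinite set of primes, $S^V$ is a sphere as soon as its motive
carries \emph{any} non-zero cycle modulo $p$ of middle codimension. In particular
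for these Weil classes the rational Hodge conjecture implies the integral one at
$p$.
\end{abstract}

\section{Introduction}
After $p$-completion, the homotopy type of a compact torus is a functor of its
first homology group with $\ZZ_p$-coefficients. Any decomposition of this group,
whether or not it is defined over $\ZZ$, thus writes the completed torus as a
product, and its top cell as a smash product of two invertible spectra. In
topology nothing is gained from this, because the two factors are again spheres.

The invertible objects of the motivic stable homotopy category $\SH(k)$ are much
harder to understand. Their study was begun by Hu \cite{hu}. Bachmann
\cite{bachmann} proved that if $k$ is perfect of finite $2$-étale cohomological
dimension, then the functor $M: \SH(k) \to \DM(k)$ is conservative on compact
objects and injective on Picard groups. This moves the problem to $\DM(k)$. The
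best studied invertible motives come from affine quadrics
\cite{bachmann-quadrics, vishik}, and these all become Tate motives over an
algebraically closed field.

We shall work over $k = \CC$ and carry out the above construction for abelian
varieties. Fix a prime $p$. Write $\AV_p$ for the category obtained from abelian
varieties by tensoring the groups of homomorphisms with $\ZZ_p$ and splitting
idempotents. An object $V \in \AV_p$ has a Tate module $TV = H_1(V, \ZZ_p)$, but
in general no underlying variety. Write $\SH(k, \ZZ_p)$ for the category of
motivic spectra with $\ZZ_p$-coefficients. (See Section \ref{sec:spheres} for
the definition.)

\begin{thm*}[Determinant Theorem; see Theorem \ref{thm:determinant}]
For every prime $p$ and every $V \in \AV_p$ there is an invertible object $S^V
\in \SH(k, \ZZ_p)$. Its motive is a Chow motive $\det V$, whose homology is the
top exterior power of $TV$. We have $S^{V \oplus V'} \wequi S^V \wedge S^{V'}$,
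and $S^A \wequi S^{2g,g}$ if $A$ is an abelian variety of dimension $g$. Up to
equivalence, $S^V$ depends only on the isogeny class of $V$.
\end{thm*}

With rational coefficients the motive $\det V$ is classical. It is an exterior
power of a summand of $h_1(A)$ \cite{deninger-murre, kunnemann, moonen}; compare
the Weil motives of \cite{broe}. That construction divides by factorials. Known
integral refinements of the decomposition of $MA$ either pass to étale motives
\cite{rosas-soto, kahn} or invert small primes \cite{liu}. We use neither
$h_1(A)$ nor exterior powers, and so there is no restriction on $p$. The result
may be compared with Clausen's $p$-adic $J$-homomorphisms in topology
\cite{clausen}.

The main question is now when $S^V$ is a sphere. Let $A$ be an abelian variety
of dimension $2m$ acted on by the ring of integers $\cO_K$ of an imaginary
quadratic field $K$. The \emph{Weil classes} of $A$ are the elements of the plane
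$\bigwedge_K^{2m} H^1(A, \QQ) \subset H^{2m}(A, \QQ)$, and $A$ is \emph{of Weil
type} if they are Hodge classes \cite{weil}. If $p$ splits in $K$, then $A = V
\oplus \bar V$ in $\AV_p$. It turns out that $S^V \wequi S^{2m,m}$ if and only if
every integral Weil class has an algebraic multiple prime to $p$.

Suppose that the action of $K$ extends to a quaternion algebra $B$ over $\QQ$.
Then $A$ is of Weil type. If $B$ is definite, the Weil classes are in general not
polynomials in divisor classes, and their algebraicity is open. We call $p$
\emph{admissible} for $B$ if $B$ is split both by $\QQ_p$ and by $\QQ(\zeta_p)$.
For a division algebra this says that $p$ is odd and unramified in $B$, and that
every ramified prime has even order modulo $p$. There are infinitely many such
$p$; for Hamilton's quaternions the first few are $3, 5, 11, 13, 17, 19$. Our
main result is that at these primes a very weak condition on cycles forces a very
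strong one.

\begin{thm*}[Integrality Theorem; see Theorem \ref{thm:integrality}]
In the above situation let $p$ be admissible for $B$ and split in $K$. Let $\pi
\in \cO_K$ be divisible by exactly one of the two primes above $p$. The following
are equivalent.
\begin{enumerate}[(i)]
\item The Weil classes of $A$ are rational combinations of algebraic classes.
\item For every $n \ge 1$, the operator $(\pi^n)^*(\bar\pi^n)_*$ is non-zero on
      $CH^m(A)/p$.
\item $S^V \wequi S^{2m,m}$.
\item Every integral Weil class has a multiple prime to $p$ which is induced by
      a map $\Sigma^\infty A_+ \to S^{2m,m}$ in $\SH(k)$. In particular this
      multiple is the class of an integral algebraic cycle.
\end{enumerate}
\end{thm*}

Condition (ii) makes no reference to cohomology. A priori it could be satisfied
on account of homologically trivial cycles, but even so it implies the Hodge
conjecture for the Weil classes. As for (i) $\Rightarrow$ (iv), for a given $A$
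this is of course automatic at all but finitely many primes. The point is that
the admissible primes are known in advance: they depend neither on $m$ nor on
the cycles. By contrast the integral Hodge conjecture for abelian varieties fails
already for divided powers of theta divisors \cite{egfs, engel-schreieder}.

The reason behind the theorem is as follows. Although $V$ is not an abelian
variety, $V \otimes \ZZ[\zeta_p]$ is one. Because of this, the cyclic $p$-th
power of $\det V$ is a Tate twist of $\det V$ with the \emph{trivial} action. A
cycle $z$ of codimension $m$ on $\det V$ then behaves like a locally constant
function, in that $z$ is a multiple of $z^p$ modulo $p$. So it is either zero or
invertible. This is Theorem \ref{thm:dichotomy}, which also shows unconditionally
that $\det V$ has no cycles modulo $p$ of codimension less than $m$.

Let us mention some applications. Condition (i) is known for all fourfolds and
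for split sixfolds \cite{markman}, for split eightfolds \cite{eightfolds}, and
for quaternionic Prym varieties of arbitrary dimension \cite{schoen,
vangeemen-verra}. In all these cases we obtain (iv). If $B$ is indefinite, we
find that certain divided powers $\theta^m/m!$ of $p$-adic divisor classes are
algebraic, however large $m$ is (Corollary \ref{corr:indefinite}). In the other
direction, simple structural statements about the Picard group have strong
consequences. For example if $Pic(\SH(\CC, \ZZ_p))$ is countable, then the Hodge
conjecture holds for the Weil classes of all imaginary quadratic fields in which
$p$ splits (Proposition \ref{prop:pic-hodge}).

We should be clear about what is not achieved. We do not determine
$Pic(\SH(\CC))$. Our spectra need $p$-adic coefficients, so they do not decide
whether this group is larger than $\ZZ^2$. We also prove no new case of the
rational Hodge conjecture.

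The paper is organised as follows. In Section \ref{sec:abstract} we construct
determinants in an abstract setting, using integrals of Hopf algebras. In Section
\ref{sec:spheres} we apply this to abelian varieties. The passage from motives to
spectra rests on the conservativity theorem of \cite{bachmann}. Section
\ref{sec:power} contains the argument with power operations, and in Section
\ref{sec:weil} we deduce the results about Weil classes.

\paragraph{Notations and Conventions}
Throughout $k = \CC$ and $p$ is a fixed prime. Monoidal categories and functors
are symmetric monoidal, and monoidal functors are strong. They are \emph{not}
assumed to be additive. The monoidal unit is denoted $\tunit$. Hopf algebras are
commutative and cocommutative, with unit $u$ and comultiplication $\Delta$.
Motives are covariant. We put $\End^0(A) = \End(A) \otimes \QQ$, and subalgebras
contain the identity.

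\section{The Abstract Determinant}
\label{sec:abstract}

In this section $\cC$ is a monoidal category in which idempotents split. Let $H$
be a Hopf algebra in $\cC$. A morphism $\lambda: H \to X$ is called a
\emph{cointegral} if
\[ (\id_H \otimes \lambda) \circ \Delta = u \otimes \lambda: H \to H \otimes X. \]
We use the following categorical form of the Larson--Sweedler theorem. It is
stated in the reference for rigid categories, and we apply it to the subcategory
of dualizable objects.

\begin{thm}[Bespalov--Kerler--Lyubashenko--Turaev \cite{bklt}, Section 3]
\label{thm:bklt}
If $H$ is dualizable, there is a cointegral $\lambda_H: H \to I(H)$ through which
every cointegral factors uniquely. The object $I(H)$ is invertible. The map
$\lambda_H$ is the projection onto the image of an idempotent of $H$, given by a
fixed expression in the structure maps of $H$, the symmetry, and the evaluation
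and coevaluation maps.
\end{thm}

In particular $I(H)$ is a retract of $H$. If $\Theta: \cC \to \cC'$ is any
monoidal functor, then $\Theta I(H) \iso I(\Theta H)$. Taking for $\Theta$ the
tensor product $\cC \times \cC \to \cC$, we get $I(H \otimes H') \iso I(H)
\otimes I(H')$.

From now on let $\cC$ be $\ZZ_p$-linear, with bilinear tensor product.

\begin{lemm} \label{lemm:recognise}
Suppose that $\End(\tunit)$ is a local ring and $H$ is dualizable. If $\lambda: H
\to L$ is a cointegral which has a section, and $L$ is invertible, then the
induced map $I(H) \to L$ is an isomorphism.
\end{lemm}
\begin{proof}
It exhibits $L \ne 0$ as a retract of $I(H)$, and $\End(I(H)) = \End(\tunit)$ has
no non-trivial idempotents.
\end{proof}

Let $\cA$ be an additive category in which the groups of morphisms are free of
finite rank. We write $\cA_p$ for the idempotent completion of $\cA \otimes
\ZZ_p$, and view both as monoidal categories under $\oplus$. Each of their objects
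is then a Hopf algebra in a unique way.

Let $F: \cA \to \cC$ be a monoidal functor. For $A, A' \in \cA$, convolution
makes $\Hom(FA, FA')$ into a commutative $\ZZ_p$-algebra with unit $F(0)$, and
$F(f + f') = F(f) * F(f')$. We call $F$ \emph{unipotent} if $F(\id_A) - F(0)$ is
nilpotent for convolution, for every $A$. We call an extension of $F$ to $\cA_p$
\emph{continuous} if for all $A, A' \in \cA$ it maps $\Hom(A, A') \otimes \ZZ_p$
continuously to a finitely generated $\ZZ_p$-submodule of $\Hom(FA, FA')$.

\begin{prop} \label{prop:extension}
A unipotent monoidal functor $F: \cA \to \cC$ has a continuous monoidal extension
$\cA_p \to \cC$, unique up to isomorphism.
\end{prop}
\begin{proof}
For $f: A \to A'$, composition with $F(f)$ is a homomorphism of convolution
algebras $\End(FA') \to \Hom(FA, FA')$. Hence $F(f) - F(0)$ is nilpotent. Choose
a basis $f_1, \dots, f_r$ of $\Hom(A, A')$, and for $a_i \in \ZZ_p$ put
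\[ F\Big(\sum_i a_i f_i\Big) = \prod_{i=1}^r \sum_{n \ge 0} \binom{a_i}{n}
   \big(F(f_i) - F(0)\big)^{*n}, \]
the product being convolution. The sums are finite, so this is a continuous
function with values in a finitely generated module. For $a_i \in \ZZ$ it agrees
with the given functor. The identities $F(f' \circ f) = F(f') \circ F(f)$ and $F(f
\oplus f') = F(f) \otimes F(f')$ hold for morphisms of $\cA$, and so in general by
density. Uniqueness follows in the same way. Finally $F$ extends to the
idempotent completion because idempotents split in $\cC$.
\end{proof}

We denote the extension again by $F$. It is compatible with $\ZZ_p$-linear
monoidal functors $\cC \to \cC'$. If $\cC$ is $\FF_p$-linear, then $F$ is
\emph{locally constant} on each $\Hom(A, A') \otimes \ZZ_p$.

Suppose in addition that $FA$ is dualizable for all $A \in \cA$. Then for $V \in
\cA_p$ the Hopf algebra $FV$ is dualizable, being a retract of some $FA$. We
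define
\[ \det\nolimits_F V := I(FV). \]
This is an invertible object, and $\det_F(V \oplus V') \iso \det_F V \otimes
\det_F V'$.

\section{The Case of Abelian Varieties: The Determinant Theorem}
\label{sec:spheres}

We first fix the categories to be used. For a ring $\Lambda$ write
$\Chow(\Lambda)$ for the category of Chow motives over $k$ defined by the groups
$CH^* \otimes \Lambda$, and $\LL$ for the Lefschetz motive. Thus $\Hom(MX,
\LL^j) = CH^j(X) \otimes \Lambda$. It is a full monoidal subcategory of $\DM(k,
\Lambda)$, with $\LL = \Lambda(1)[2]$ \cite[Lecture 20]{mvw}.

Let $\Sp$ be the $p$-complete topological sphere spectrum, and $\SH(k, \ZZ_p)$
the homotopy category of $\Sp$-modules in motivic spectra. We omit $\wedge\,\Sp$
from the notation for its spheres. Since $\Sp$ is flat over the sphere, for $E,
E' \in \SH(k)$ with $E$ compact, the group of maps $E \wedge \Sp \to E' \wedge
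\Sp$ in this category is $[E, E'] \otimes \ZZ_p$. There is a monoidal functor $M:
\SH(k, \ZZ_p) \to \DM(k, \ZZ_p)$, given on underlying objects by $M: \SH(k) \to
\DM(k)$.

A motivic spectrum is \emph{connective} if it is bounded below in the homotopy
$t$-structure, and \emph{slice-connective} if some Tate twist of it is effective.
Compact objects of $\SH(k)$ have both properties, and hence so do the spectra
underlying compact objects of $\SH(k, \ZZ_p)$. We need the following results, for
$k = \CC$.

\begin{thm}[Bachmann \cite{bachmann}, Theorems 12 and 16] \label{thm:bachmann}
Let $E \in \SH(k)$ be connective and slice-connective. If $ME \wequi 0$ then $E
\wequi 0$. If $ME \in \DM(k)_{\ge 0}$ then $E \in \SH(k)_{\ge 0}$, and the map
$[\tunit, E] \to [\tunit, ME]$ is surjective.
\end{thm}

The proof of Pic-injectivity in \cite[Theorem 18]{bachmann} carries over to our
coefficients.

\begin{lemm} \label{lemm:pic-inj}
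The homomorphisms $Pic(\SH(k, \ZZ_p)) \to Pic(\DM(k, \ZZ_p))$ and
$Pic(\Chow(\ZZ_p)) \to Pic(\Chow(\FF_p))$ are injective.
\end{lemm}
\begin{proof}
Let $E$ be invertible, hence compact, with $ME \wequi \tunit$. By Theorem
\ref{thm:bachmann} an equivalence $\tunit \to ME$ lifts to a map $\tunit \to E$.
Its cone is compact with zero motive, and so is zero.

If $N \in \Chow(\ZZ_p)$ is invertible and trivial modulo $p$, we can lift inverse
isomorphisms to maps $\tunit \to N \to \tunit$. Both composites are units of
$\End(\tunit) = \End(N) = \ZZ_p$.
\end{proof}

Let $\AV$ be the category of abelian varieties over $k$. We need to know that
the functors $A \mapsto MA$ and $A \mapsto \Sigma^\infty A_+$ are unipotent. The
first step is a weak form of Bloch's nilpotence theorem \cite{bloch}. Since
torsion matters to us we include a proof, which follows the method of Voevodsky
\cite{voevodsky} and Voisin \cite{voisin}.

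\begin{lemm} \label{lemm:points}
Let $A$ be an abelian variety over a field $L$ of characteristic zero, and $x \in
A(L)$. Then $[x] - [0]$ is nilpotent in the Pontryagin ring $CH_0(A)$.
\end{lemm}
\begin{proof}
By Bertini's theorem there are a smooth projective geometrically connected curve
$C/L$, points $y, o \in C(L)$ and a map $C \to A$ sending $y$ to $x$ and $o$ to
$0$. Write $C_n$ for the $n$-th symmetric power. The ring of zero-cycles
$\bigoplus_n Z_0(C_n)$ embeds into its analog over $\bar L$, which is the
polynomial ring on the set $C(\bar L)$. It is enough to show that $(y - o)^n$
vanishes in $CH_0(C_n)$ for $n$ large.

For such $n$, both $C_{n-1}$ and $C_n$ are projective bundles over the Jacobian,
so multiplication by $o$ is an isomorphism $CH_0(C_{n-1}) \to CH_0(C_n)$. Thus
$(y - o)^n$ is rationally equivalent to a cycle of the form $o \cdot w$.

Let $\partial_i: Z_0(C_n) \to Z_0(C_{n-i})$ be pullback along the finite flat map
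$C_{n-i} \times C_i \to C_n$, followed by projection. The operator $\psi = \sum_i
(-o)^i \partial_i$ on $Z_0(C_n)$ preserves rational equivalence. Over $\bar L$,
the cycle $\partial_i(x_1 \cdots x_n)$ is the elementary symmetric function of
degree $n - i$ in the $x_j$. Hence $\psi$ is the degree $n$ part of the ring
homomorphism sending each point $x'$ to $x' - o$. It therefore fixes $(y - o)^n$
and kills $o \cdot w$. The result follows.
\end{proof}

\begin{prop} \label{prop:unipotent}
Let $A \in \AV$. The difference between the identity and the map induced by $0: A
\to A$ is nilpotent for convolution, both in $\End_{\Chow(\ZZ)}(MA)$ and in
$\End_{\SH(k)}(\Sigma^\infty A_+)$.
\end{prop}
\begin{proof}
Let $g = \dim A$. For $U \subset A$ open, $R(U) := CH^g(U \times A)$ is a
commutative ring under the Pontryagin product relative to $U$. The ring $R(A)$ is
$\End(MA)$ with convolution, and the colimit over non-empty $U$ is
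$CH_0(A_{k(A)})$. The graph of a morphism $f: U \to A$ is a unit $[f] \in R(U)$,
and $[f + f'] = [f] * [f']$.

By Lemma \ref{lemm:points}, $[\id]$ is unipotent in $R(U)$ for some non-empty $U$.
Let $a \in A(k)$. Pulling back along the translation $U - a \to U$ shows that
$[\id] * [a]$ is unipotent in $R(U - a)$. So is $[a]$, by the lemma again, and
hence so is $[\id]$. We thus find an open cover $U_1, \dots, U_r$ of $A$ and a
power $y$ of $[\id] - [0]$ which vanishes in each $R(U_i)$. Now $y^{*r}$ is a
pushforward of the product of $r$ pullbacks of $y$ to $A \times A^r$. The $i$-th
of these can be represented by a cycle lying over $A \setminus U_i$. As these
closed sets have no common point, $y^{*r} = 0$. This proves the first claim.

The spectrum $\Sigma^\infty A_+$ is dualizable \cite{riou}, so its endomorphism
spectrum $E$ is compact, and $ME$ is the endomorphism object of $MA$. Convolution
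makes $E$ into a ring in $\SH(k)$. Let $x \in [\tunit, E]$ be the element in
question and let $E'$ be the homotopy colimit of $E \xrightarrow{x} E
\xrightarrow{x} \cdots$. Then $E'$ is connective and slice-connective, and $ME'
\wequi 0$ by the first claim. Hence $E' \wequi 0$ by Theorem \ref{thm:bachmann}.
Since $[\tunit, E'] = [\tunit, E][x^{-1}]$, the element $x$ is nilpotent.
\end{proof}

Next we treat isogenies. For later use we allow an action by a finite group $G$.
Write $\AV^G$ for the category of abelian varieties on which $G$ acts by group
automorphisms. The functor $T = H_1(-, \ZZ_p)$ extends to $\AV^G_p$. An
\emph{isogeny} in $\AV^G_p$ is a morphism which becomes invertible after
inverting $p$, and we write $V \sim V'$ if there is one.

\begin{lemm} \label{lemm:honest}
If $W \in \AV^G_p$ is isogenous to $A \in \AV^G$, then $W$ is isomorphic to some
$A' \in \AV^G$ with $\dim A' = \dim A$.
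\end{lemm}
\begin{proof}
Choose $f: A \to W$ and $h: W \to A$ such that both composites are $p^n$. Write
$W$ as a summand of $A_0 \in \AV^G$, and $f = f_0 + p^n f_1$ with $f_0: A \to
A_0$ a morphism of $\AV^G$. Let $q: A \to A'$ be the quotient by the $G$-stable
finite subgroup $\ker(f_0) \cap A[p^n]$. Both $f_0$ and $p^n$ factor through $q$,
so $f = f'q$ for an isogeny $f': A' \to W$.

The subgroup by which we have divided is the kernel of $f$ on $A[p^\infty] = TA
\otimes \QQ_p/\ZZ_p$. Hence $Tf'$ is an isomorphism. The rational inverse
$p^{-n}qh$ of $f'$ is thus integral on Tate modules. But a morphism in $\AV^G_p$
which is divisible by $p$ on Tate modules is divisible by $p$, since this is true
for a homomorphism of abelian varieties which kills the $p$-torsion. So $f'$ is
an isomorphism.
\end{proof}

\begin{corr} \label{corr:isogeny}
Let $F: \AV^G \to \cC$ be a unipotent monoidal functor with dualizable values.
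Suppose that for $A \in \AV^G$ the isomorphism class of $\det_F A$ depends only on
$\dim A$. If $V \sim V'$ in $\AV^G_p$, then $\det_F V \iso \det_F V'$.
\end{corr}
\begin{proof}
Choose $V''$ with $V \oplus V'' \iso A \in \AV^G$. By the lemma, $V' \oplus V''$
is also an abelian variety, of the same dimension. Hence $\det_F V \otimes \det_F
V'' \iso \det_F V' \otimes \det_F V''$, and we may cancel the invertible object
$\det_F V''$.
\end{proof}

For $V \in \AV_p$ we write $S^V \in \SH(k, \ZZ_p)$ and $\det V \in \Chow(\ZZ_p)$
for the determinants associated with the functors $A \mapsto \Sigma^\infty A_+
\wedge \Sp$ and $A \mapsto MA$. They are defined by Proposition
\ref{prop:unipotent}.

\begin{thm}[Determinant Theorem] \label{thm:determinant}
Let $V \in \AV_p$ be a summand of the abelian variety $A$, and let $r$ be the rank
of $TV$.
\begin{enumerate}[(1)]
\item $S^V$ is an invertible retract of $\Sigma^\infty A_+ \wedge \Sp$, with
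      motive $\det V$. We have $S^{V \oplus V'} \wequi S^V \wedge S^{V'}$.
\item On homology, the map $MA \to \det V$ is the projection $\bigwedge^* TA \to
      \bigwedge^r TV$.
\item If $\dim A = g$, then $\det A \iso \LL^g$ and $S^A \wequi S^{2g,g}$.
\item If $V \sim V'$, then $\det V \iso \det V'$ and $S^V \wequi S^{V'}$.
\end{enumerate}
\end{thm}
\begin{proof}
Statement (1) is contained in Section \ref{sec:abstract}.

On Chow motives with torsion-free homology, $H_*(-, \ZZ_p)$ is a linear monoidal
functor to graded modules. By uniqueness of continuous extensions it takes the
Hopf algebra $MV$ to $\bigwedge^* TV$. The projection of an exterior algebra to
its top degree is a cointegral with a section, so (2) follows from Lemma
\ref{lemm:recognise}.

Let $\lambda: MA \to \LL^g$ be the class of the origin. Both $(\id \otimes
\lambda)\Delta$ and $u \otimes \lambda$ are the class of the point $(0,0)$ in
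$CH^{2g}(A \times A)$, so $\lambda$ is a cointegral. The fundamental class of $A$
is a section. Thus $\det A \iso \LL^g$ by Lemma \ref{lemm:recognise}, and
Corollary \ref{corr:isogeny} applies. This proves (3) and (4) for motives. The
statements for spectra follow from Lemma \ref{lemm:pic-inj}.
\end{proof}

In the situation of the theorem, we write $\omega_V \in H^r(A, \ZZ_p)$ for a
generator of the cohomology of $\det V$. It is determined up to a unit by the
idempotent defining $V$.

\paragraph{Example.} If $A$ is an elliptic curve with complex multiplication by
$\cO_K$, and $p$ splits in $K$, then $A = V \oplus \bar V$ and so $S^{2,1} \wequi
S^V \wedge S^{\bar V}$. Neither factor is a motivic sphere, since their motives
are Chow motives with homology in odd degree.

\section{Power Operations and Halves of Abelian Varieties}
\label{sec:power}

In this section $G = \mu_p$, and motives have $\FF_p$-coefficients unless stated
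otherwise. Write $Ch^* = CH^*/p$ and $Ch_G^* = CH_G^*/p$, where $CH_G^*$ denotes
the equivariant Chow groups \cite{edidin-graham}. Let $\Chow_G$ be the category
of Chow motives built from smooth projective $G$-varieties and $Ch_G^*$. It is a
rigid monoidal category with $\End(\tunit) = \FF_p$. We denote the motive of $X$
by $M_G X$.

Using trivial actions, we view objects of $\Chow(\FF_p)$ as objects of $\Chow_G$.
If $G$ acts trivially on $X$ then $Ch_G^*(X) = Ch^*(X)[v]$, with $v$ the first
Chern class of the standard character. Hence for $E \in \Chow(\FF_p)$ we have
\begin{equation} \label{eq:expansion}
  \Hom_{\Chow_G}(E, \LL^n) = \bigoplus_{i \ge 0} \Hom(E, \LL^{n-i})\, v^i.
\end{equation}
Forgetting the action corresponds to putting $v = 0$.

For a smooth variety $X$, let $G$ act on $X^p$ by cyclic permutations and write
$\delta_X: X \to X^p$ for the diagonal. If $z$ is a cycle of codimension $j$ on
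$X$, then $z^{\times p}$ is an invariant cycle on $X^p$, and so has a class $P(z)
\in Ch_G^{pj}(X^p)$. The next lemma is the basis of Brosnan's construction of
Steenrod operations \cite{brosnan}. We recall the argument.

\begin{lemm} \label{lemm:power}
\begin{enumerate}[(1)]
\item This construction defines a monoidal functor $P: \Chow(\FF_p) \to \Chow_G$,
      with $P(MX) = M_G(X^p)$ and $P(\LL) = \LL^p$. After forgetting the action
      it is the $p$-th tensor power.
\item For $z \in Ch^j(X)$, the coefficient of $v^{(p-1)j}$ in $\delta_X^* P(z)$ is
      $(-1)^j z$.
\end{enumerate}
\end{lemm}
\begin{proof}
Given a family of cycles over $\mathbb{P}^1$, its $p$-th fibre power is a family
of invariant cycles. Also $(z + pz')^{\times p} - z^{\times p}$ is $p$ times an
invariant cycle. So $P$ is defined on $Ch^*(X)$. It commutes with flat pullback,
proper pushforward, external products and proper intersections already on the
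level of cycles. By the moving lemma it thus commutes with composition of
correspondences. This gives (1).

The coefficient in (2) lies in $Ch^j(X)$, so we may remove from $X$ a closed
subset of codimension greater than $j$. We may then assume that $z = \sum n_a
[Z_a]$, with the $Z_a$ smooth and disjoint. Only the terms $n_a^p [Z_a^p]$ of
$z^{\times p}$ meet the diagonal. The excess bundle along $Z_a$ is its normal
bundle tensored with the sum of the non-trivial characters of $G$. Modulo classes
of positive codimension on $Z_a$, its top Chern class is $((p-1)!\, v^{p-1})^j =
(-1)^j v^{(p-1)j}$. Since $n_a^p \equiv n_a$, the claim follows from the excess
intersection formula.
\end{proof}

Note that $P$ is not additive. Write $\Ind: \AV \to \AV^G$ for the additive functor
$A \mapsto A^p$, and also for its extension $\AV_p \to \AV_p^G$.

\begin{lemm} \label{lemm:equivariant-det}
The functor $M_G: \AV^G \to \Chow_G$ is unipotent. The associated determinant
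$\det_G$ is invariant under isogeny, and $\det_G A \iso \LL^{\dim A}$ for $A \in
\AV^G$. For $V \in \AV_p$ with the trivial action we have $\det_G V \iso \det V$,
and moreover
\[ \det\nolimits_G \Ind V \iso P(\det V). \]
\end{lemm}
\begin{proof}
In an $\FF_p$-linear category we have $(F(\id) - F(0))^{*p^n} = F(p^n) - F(0)$.
So unipotence means that $F(p^n) = F(0)$ for $n$ large. Let $A \in \AV^G$. By
Proposition \ref{prop:unipotent} this identity holds on $MA$. Applying $P$, it
holds on $M_G(\Ind A)$. If $\sigma$ generates $G$, then $x \mapsto
(\sigma^{-i}x)_i$ and $(x_i)_i \mapsto \sum_i \sigma^i x_i$ are equivariant maps
$A \to \Ind A \to A$ with composite $p$. Hence $M_G(p^{n+1}) = M_G(0)$ on $M_G A$.

The origin of $A$ is a fixed point, so the proof of Theorem
\ref{thm:determinant}(3) shows that $\det_G A \iso \LL^{\dim A}$. Isogeny
invariance follows from Corollary \ref{corr:isogeny}.

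The monoidal functors $P \circ M$ and $M_G \circ \Ind$ agree on $\AV$. Both are
locally constant on the groups $\Hom(A, A') \otimes \ZZ_p$, so they agree on
$\AV_p$. Thus $P(MV) \iso M_G(\Ind V)$ as Hopf algebras. The displayed formula
follows, because $I$ commutes with all monoidal functors. The case of the trivial
action is similar.
\end{proof}

We call $V \in \AV_p$ a \emph{half} of the abelian variety $A$ if $V \oplus V \sim
A$. After inverting $p$, the groups of morphisms in $\AV^G_p$ are
finite-dimensional over $\QQ_p$, so the Krull--Schmidt theorem holds in the
idempotent completion. Therefore
\begin{equation} \label{eq:cancel}
  W \oplus W \sim W' \oplus W' \quad \text{implies} \quad W \sim W'.
\end{equation}
In particular any two halves of $A$ are isogenous.

For the rest of this section, $A$ is an abelian variety, $B \subset \End^0(A)$ is a
quaternion algebra over $\QQ$, and $p$ is admissible for $B$. As $B \otimes \CC$
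acts on the Lie algebra, $\dim A = 2m$ is even. Halves of $A$ exist: up to isogeny
a maximal order of $B$ acts on $A$, and its completion at $p$ is $M_2(\ZZ_p)$. Let
$V$ be one of them. Then $TV$ has rank $2m$, and $S^V \wedge S^V \wequi S^{4m,2m}$
by Theorem \ref{thm:determinant}. The following is the key observation.

\begin{prop} \label{prop:fixed}
There is an isomorphism $P(\det V) \iso \det V \otimes \LL^{(p-1)m}$ in $\Chow_G$,
where $G$ acts trivially on the right hand side.
\end{prop}
\begin{proof}
Let $G$ act on $\ZZ[\zeta_p]$ by multiplication. Since $\QQ[G] = \QQ \times
\QQ(\zeta_p)$, we have $\Ind V \sim V \oplus (V \otimes \ZZ[\zeta_p])$. The algebra
$B \otimes \QQ(\zeta_p)$ acts on $A \otimes \ZZ[\zeta_p]$ up to isogeny, commuting
with $G$. By admissibility it is isomorphic to $M_2(\QQ(\zeta_p))$. Hence $A
\otimes \ZZ[\zeta_p]$ is isogenous to $A' \oplus A'$, for some $A' \in \AV^G$ of
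dimension $(p-1)m$. By \eqref{eq:cancel} we get $V \otimes \ZZ[\zeta_p] \sim A'$.
Using Lemma \ref{lemm:equivariant-det} we compute
\[ P(\det V) \iso \det\nolimits_G \Ind V \iso \det V \otimes \det\nolimits_G A'
   \iso \det V \otimes \LL^{(p-1)m}. \qedhere \]
\end{proof}

\begin{thm}[Dichotomy] \label{thm:dichotomy}
Let $A$ be an abelian variety of dimension $2m$ with an action up to isogeny of
the quaternion algebra $B$. Let $p$ be admissible for $B$ and let $V \in \AV_p$ be
a half of $A$. Then in $\Chow(\FF_p)$ the following hold.
\begin{enumerate}[(1)]
\item For $j < m$ and any smooth projective $Y$, we have $\Hom(\det V \otimes MY,
      \LL^j) = 0$.
\item Every non-zero map $\det V \to \LL^m$ is an isomorphism. If there is such a
      map, then $S^V \wequi S^{2m,m}$ in $\SH(k, \ZZ_p)$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $D = \det V$ and $c = (p-1)m$, and let $\phi: P(D) \to D \otimes \LL^c$ be an
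isomorphism as in Proposition \ref{prop:fixed}. Write $D$ as a retract
\[ D \xrightarrow{\iota} MX \xrightarrow{\lambda} D, \]
with $X$ an abelian variety. Consider the equivariant map
\[ d: D \xrightarrow{\iota} MX \xrightarrow{\delta_X} P(MX)
      \xrightarrow{P(\lambda)} P(D). \]
Because $D$ is invertible, $\Hom_{\Chow_G}(D, D \otimes \LL^c) =
\Hom_{\Chow_G}(\tunit, \LL^c) = \FF_p v^c$. So $\phi \circ d = a v^c$ for some $a
\in \FF_p$.

Now let $z: D \otimes MY \to \LL^j$ be any map. We may assume that $j \ge 0$. Put
$\tilde z = z \circ (\lambda \otimes \id) \in Ch^j(X \times Y)$. Since $P$ is a
monoidal functor, we have
\begin{equation} \label{eq:main}
  P(\tilde z) \circ \delta_{X \times Y} \circ (\iota \otimes \id)
  = P(z) \circ (d \otimes \delta_Y)
  = a v^c \cdot P(z) \circ (\phi^{-1} \otimes \delta_Y).
\end{equation}
This is an equation between equivariant maps $D \otimes MY \to \LL^{pj}$, so we can
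expand it in powers of $v$ as in \eqref{eq:expansion}. By Lemma
\ref{lemm:power}(2), the coefficient of $v^{(p-1)j}$ on the left is $(-1)^j \tilde
z \circ (\iota \otimes \id) = (-1)^j z$. The right hand side is divisible by $v^c$.
If $j < m$ then $(p-1)j < c$, and so $z = 0$. This proves (1).

For (2) take $j = m$ and let $Y$ be a point. We compare the coefficients of $v^c$
in \eqref{eq:main}. The constant term of $P(z) \circ \phi^{-1}$ is obtained by
forgetting the action. Put $N = D \otimes \LL^{-m}$ and view $z$ as a map $N \to
\tunit$. Forgetting the action on $\phi^{-1}$ yields an isomorphism $N \to
N^{\otimes p}$. As $N$ is invertible, it is of the form $\id_N \otimes \theta$, for
an isomorphism $\theta: \tunit \to N^{\otimes (p-1)}$. We thus find that
\[ (-1)^m z = a \cdot z^{\otimes p} \circ (\id_N \otimes \theta) = a b \cdot z,
   \qquad \text{where } b = z^{\otimes (p-1)} \circ \theta \in \End(\tunit) = \FF_p. \]
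If $z \ne 0$ then $b \ne 0$, so $z^{\otimes (p-1)}$ is an isomorphism. If a tensor
product of maps between invertible objects is an isomorphism, then each factor is
both a split monomorphism and a split epimorphism. Hence $z$ is an isomorphism.
The last claim follows from Lemma \ref{lemm:pic-inj}.
\end{proof}

\begin{corr} \label{corr:rational}
In the situation of the theorem, let $V$ be a summand of the abelian variety $X$.
If $\omega_V \in H^{2m}(X, \ZZ_p)$ is a $\QQ_p$-linear combination of algebraic
classes, then $S^V \wequi S^{2m,m}$, and $\omega_V$ is a $\ZZ_p$-linear
combination of algebraic classes.
\end{corr}
\begin{proof}
Let $\Gamma = \Hom_{\Chow(\ZZ_p)}(\det V, \LL^m)$. By assumption the cycle class
map $\Gamma \to \ZZ_p \omega_V$ is non-zero. Its image is then free of rank one, so
$\Gamma/p \ne 0$. But $\Gamma/p$ is the group of maps $\det V \to \LL^m$ in
$\Chow(\FF_p)$, so the theorem gives $S^V \wequi S^{2m,m}$. The composite $MX \to
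\det V \iso \LL^m$ is an element of $CH^m(X) \otimes \ZZ_p$ whose class is a unit
multiple of $\omega_V$.
\end{proof}

\begin{corr} \label{corr:indefinite}
If in the theorem $B$ is indefinite, then $S^V \wequi S^{2m,m}$. In particular,
suppose that $V$ is cut out by an idempotent $e \in \End(A) \otimes \ZZ_p$, and that
$\theta$ is a divisor class on $A$ which is unimodular on $TV$. Then
$(e^*\theta)^m/m!$ is a $\ZZ_p$-linear combination of algebraic classes.
\end{corr}
\begin{proof}
Since $B$ is split at $p$ and at infinity, it contains a real quadratic field $L$
in which $p$ splits. For the first claim we may replace $A$ by an isogenous
variety and $V$ by any other half, by Theorem \ref{thm:determinant}(4). So let
$\cO_L$ act on $A$, giving $A = V_1 \oplus V_2$. By the Skolem--Noether theorem some
element of $B$ interchanges $V_1$ and $V_2$ up to isogeny. We may thus take $V =
V_1$.

Let $\psi$ be a polarisation, and let $a_i, a_i^*$ be dual bases of $L$ for the
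trace form. Put $\psi'(x, y) = \sum_i \psi(a_i x, a_i^* y)$. Over any field
splitting $L$, this is the orthogonal sum of the restrictions of $\psi$ to the two
eigenspaces. Over $\RR$ these are complex subspaces, so $\psi'$ is non-degenerate.
Passing to $\QQ_p$, we see that $\psi$ is non-degenerate on $TV \otimes \QQ_p$.
Hence $\omega_V$ is a multiple of the projection of $\psi^m$ to $V$, and Corollary
\ref{corr:rational} applies.

For the second claim note that $(e^*\theta)^m/m!$ is a unit multiple of $\omega_V$.
\end{proof}

\section{Weil Classes}
\label{sec:weil}

Let $K$ be an imaginary quadratic field in which $p$ splits, and $A$ an abelian
variety of dimension $2m > 0$ with an action of $\cO_K$. Write $W(A) \subset
H^{2m}(A, \ZZ)$ for the lattice of integral Weil classes. The two primitive
idempotents of $\cO_K \otimes \ZZ_p$ give a decomposition $A = V \oplus \bar V$, and
\[ W(A) \otimes \ZZ_p = \ZZ_p \omega_V \oplus \ZZ_p \omega_{\bar V}. \]
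Note that an integral class lies in the $\QQ_p$-span of the algebraic classes if
and only if some non-zero multiple of it is algebraic. It lies in their
$\ZZ_p$-span if and only if some multiple prime to $p$ is algebraic.

\begin{lemm} \label{lemm:weil}
Let $\Lambda = \ZZ_p$ or $\QQ_p$. Then $\det V \iso \LL^m$ in $\Chow(\Lambda)$ if
and only if $W(A)$ lies in the $\Lambda$-span of the algebraic classes. For
$\Lambda = \ZZ_p$ this is also equivalent to $S^V \wequi S^{2m,m}$.
\end{lemm}
\begin{proof}
We have $\det V \otimes \det \bar V \iso \LL^{2m}$. So if $\det V \iso \LL^m$ then
the same holds for $\bar V$, and we obtain cycles with classes $\omega_V$ and
$\omega_{\bar V}$. Conversely such cycles define maps $z: \det V \to \LL^m$ and
$\bar z: \det \bar V \to \LL^m$ which are isomorphisms on homology. Then $z \otimes
\bar z$ is a unit of $\End(\LL^{2m}) = \Lambda$, and so $z$ is an isomorphism. The
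last claim is Lemma \ref{lemm:pic-inj}.
\end{proof}

By Theorem \ref{thm:determinant}(4), it follows that the integral Hodge conjecture
at $p$ for Weil classes is invariant under all $\cO_K$-linear isogenies, including
those of degree divisible by $p$. We can now prove our main result.

\begin{thm}[Integrality Theorem] \label{thm:integrality}
Suppose that $K \subset B \subset \End^0(A)$ for a quaternion algebra $B$ over
$\QQ$, and that $p$ is admissible for $B$ and split in $K$. Let $\pi \in \cO_K$ be
divisible by exactly one of the primes above $p$. The following are equivalent.
\begin{enumerate}[(i)]
\item The Weil classes of $A$ are rational combinations of algebraic classes.
\item For every $n \ge 1$, the operator $(\pi^n)^*(\bar\pi^n)_*$ is non-zero on
      $CH^m(A)/p$.
\item $S^V \wequi S^{2m,m}$.
\item Every element of $W(A)$ has a multiple prime to $p$ in the image of
      \[ [\Sigma^\infty A_+, S^{2m,m}]_{\SH(k)} \to CH^m(A) \to H^{2m}(A, \ZZ). \]
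\end{enumerate}
Whether or not they hold, there is $n \ge 1$ such that $(\pi^n)^*(\bar\pi^n)_*$
vanishes on $CH^j(A)/p$ for all $j < m$.
\end{thm}
\begin{proof}
By the Skolem--Noether theorem $V \sim \bar V$, so both are halves of $A$ and $S^V
\wequi S^{\bar V}$. We may thus assume that $V$ is the summand on which $\pi$ is
invertible. Then $\bar\pi$ is invertible on $\bar V$.

The implication (i) $\Rightarrow$ (iii) is Corollary \ref{corr:rational}, and (iv)
$\Rightarrow$ (i) is clear. If (iii) holds, then the projections to $S^V$ and
$S^{\bar V}$ are elements of $[\Sigma^\infty A_+, S^{2m,m}] \otimes \ZZ_p$ whose
classes generate $W(A) \otimes \ZZ_p$. This implies (iv).

If (iv) holds, then $\omega_V$ is algebraic modulo $p$. Its Poincaré dual generates
$\bigwedge^{2m} T\bar V$, so $\bar\pi_*$ multiplies it by a unit. So does $\pi^*$.
This gives (ii).

It remains to prove (ii) $\Rightarrow$ (iii) and the last assertion. Let $e$ be the
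idempotent of $V$. For $n = (p-1)p^i$ and $i \to \infty$ we have $\pi^n \to e$ and
$\bar\pi^n \to 1 - e$. Since $M$ is locally constant modulo $p$, we can choose $n$
so that $\alpha = \pi^n$ and $\beta = \bar\pi^n$ satisfy
\[ M(\alpha) = M(e), \qquad M(\alpha\beta) = M(0) \qquad \text{in } \Chow(\FF_p). \]
Let $y \in Ch^j(A)$ and view $z = \beta_* y$ as a map $MA \to \LL^j$. As a cycle on
$A \times A$, the map $(M(\alpha) \otimes z) \circ \Delta$ is
\[ (\id, \alpha)_* z = (\id \times \alpha\beta)_* (\beta, \id)_* y
   = (\id \times 0)_* (\beta, \id)_* y = z \times [0]. \]
In other words $(M(e) \otimes z) \circ \Delta = u \otimes z$. So the restriction of
$z$ to $MV$ is a cointegral, and factors through $\det V$ by Theorem
\ref{thm:bklt}. Therefore $\alpha^* \beta_* y = z \circ M(e)$ factors through a map
$\det V \to \LL^j$. If $j < m$ it vanishes, by Theorem \ref{thm:dichotomy}(1). If
(ii) holds then for $j = m$ it is non-zero for some $y$, and Theorem
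\ref{thm:dichotomy}(2) yields (iii).
\end{proof}

Finally we record what the determinants say about the problem of computing the
Picard group. No admissibility assumption is needed here.

\begin{prop} \label{prop:pic-hodge}
Let $K$ be an imaginary quadratic field in which $p$ splits.
\begin{enumerate}[(1)]
\item If $Pic(\SH(\CC, \ZZ_p))$ has no element of order two, then the Weil classes
      are algebraic on every abelian variety with an action of a quaternion algebra
      containing $K$.
\item If $Pic(\SH(\CC, \ZZ_p))$ is countable, then the Weil classes are algebraic on
      every abelian variety of Weil type for $K$.
\end{enumerate}
\end{prop}
Here algebraicity is meant with rational coefficients.
\begin{proof}
Up to isogeny we may assume that $\cO_K$ acts. In case (1) we have $V \sim \bar V$,
so the square of $S^V \wedge S^{-2m,-m}$ is trivial. Now apply Lemma
\ref{lemm:weil}.

For (2), recall that a polarised abelian variety of Weil type lies in an algebraic
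family over an irreducible base, which is a quotient of the period domain of its
hermitian form \cite[Section 5]{vangeemen}. An orthogonal $K$-basis for this form
determines a member isogenous to a power of an elliptic curve. Restricting to a
curve, we get an abelian scheme $(A_s)_{s \in C}$ with $\cO_K$-action over a smooth
connected curve, which has the given variety as one fibre, and for which some
$A_{s_0}$ is isogenous to a power of an elliptic curve. Write $A_s = V_s \oplus
\bar V_s$.

By countability there is $t \in C$ with $S^{V_s} \wequi S^{V_t}$ for uncountably
many $s$. Let $\bar A_t$ denote $A_t$ with the conjugate action. By Lemma
\ref{lemm:weil} applied to $V_s \oplus \bar V_t$, we have $\det V_s \iso \det V_t$ in
$\Chow(\QQ_p)$ if and only if the Weil classes of $A_s \times \bar A_t$ are
algebraic. The set of such $s$ is a countable union of Zariski closed subsets of
$C$, by the theory of relative Hilbert schemes. Being uncountable, it is all of
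$C$. The Hodge classes of $A_{s_0}$ are polynomials in divisor classes, so $\det
V_{s_0} \iso \LL^m$ in $\Chow(\QQ_p)$. The same then holds for every $s$, and we
conclude by Lemma \ref{lemm:weil}.
\end{proof}

\paragraph{Remark.} Theorem \ref{thm:dichotomy} only controls cycles of
codimension at most $m$. For $j > m$, equation \eqref{eq:main} does not force the
vanishing of $z$. In particular our argument does not exclude that, for $B$
definite, $\det V$ has no non-zero cycles modulo $p$ of codimension $m$ at all. By
Theorem \ref{thm:integrality} this happens precisely when the Hodge conjecture fails
for the Weil classes of $A$, and then $S^V \wedge S^{-2m,-m}$ has order exactly two.

\begin{thebibliography}{99}

\bibitem{bachmann-quadrics}
Tom Bachmann.
\newblock On the invertibility of motives of affine quadrics.
\newblock {\em Doc. Math.}, 22:363--395, 2017.

\bibitem{bachmann}
Tom Bachmann.
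\newblock On the conservativity of the functor assigning to a motivic spectrum its motive.
\newblock {\em Duke Math. J.}, 167(8):1525--1571, 2018.

\bibitem{bklt}
Yuri Bespalov, Thomas Kerler, Volodymyr Lyubashenko, and Vladimir Turaev.
\newblock Integrals for braided Hopf algebras.
\newblock {\em J. Pure Appl. Algebra}, 148:113--164, 2000.

\bibitem{bloch}
Spencer Bloch.
\newblock Some elementary theorems about algebraic cycles on Abelian varieties.
\newblock {\em Invent. Math.}, 37:215--228, 1976.

\bibitem{broe}
Matt Broe.
\newblock The Tate conjecture for abelian fourfolds over finite fields.
\newblock arXiv:2608.28651, 2026.

\bibitem{brosnan}
Patrick Brosnan.
\newblock Steenrod operations in Chow theory.
\newblock {\em Trans. Amer. Math. Soc.}, 355:1869--1903, 2003.

\bibitem{clausen}
Dustin Clausen.
\newblock $p$-adic $J$-homomorphisms and a product formula.
\newblock arXiv:1110.5851, 2011.

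\bibitem{deninger-murre}
Christopher Deninger and Jacob Murre.
\newblock Motivic decomposition of abelian schemes and the Fourier transform.
\newblock {\em J. Reine Angew. Math.}, 422:201--219, 1991.

\bibitem{edidin-graham}
Dan Edidin and William Graham.
\newblock Equivariant intersection theory.
\newblock {\em Invent. Math.}, 131:595--634, 1998.

\bibitem{egfs}
Philip Engel, Olivier de Gaay Fortman, and Stefan Schreieder.
\newblock Matroids and the integral Hodge conjecture for abelian varieties.
\newblock arXiv:2507.15704, 2025.

\bibitem{engel-schreieder}
Philip Engel and Stefan Schreieder.
\newblock On the degree of subvarieties on abelian varieties.
\newblock arXiv:2606.31894, 2026.

\bibitem{vangeemen}
Bert van Geemen.
\newblock An introduction to the Hodge conjecture for abelian varieties.
\newblock In {\em Algebraic cycles and Hodge theory (Torino, 1993)}, Lecture Notes in Math. 1594, pages 233--252. Springer, 1994.

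\bibitem{vangeemen-verra}
Bert van Geemen and Alessandro Verra.
\newblock Quaternionic Pryms and Hodge classes.
\newblock {\em Topology}, 42:35--53, 2003.

\bibitem{hu}
Po Hu.
\newblock On the Picard group of the stable $\mathbb{A}^1$-homotopy category.
\newblock {\em Topology}, 44(3):609--640, 2005.

\bibitem{kahn}
Bruno Kahn.
\newblock Divided powers on abelian varieties.
\newblock arXiv:2602.11135, 2026.

\bibitem{kunnemann}
Klaus Künnemann.
\newblock On the Chow motive of an abelian scheme.
\newblock In {\em Motives (Seattle, 1991)}, Proc. Sympos. Pure Math. 55, Part 1, pages 189--205. Amer. Math. Soc., 1994.

\bibitem{liu}
Haoyang Liu.
\newblock Splitting of abelian varieties in motivic stable homotopy category.
\newblock arXiv:2406.05674, 2024.

\bibitem{markman}
Eyal Markman.
\newblock Cycles on abelian $2n$-folds of Weil type from secant sheaves on abelian $n$-folds.
\newblock arXiv:2502.03415, 2025.

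\bibitem{mvw}
Carlo Mazza, Vladimir Voevodsky, and Charles Weibel.
\newblock {\em Lecture notes on motivic cohomology}.
\newblock Amer. Math. Soc., 2006.

\bibitem{moonen}
Ben Moonen.
\newblock On the Chow motive of an abelian scheme with non-trivial endomorphisms.
\newblock {\em J. Reine Angew. Math.}, 711:75--109, 2016.

\bibitem{eightfolds}
OpenAI.
\newblock Algebraicity of Weil classes on split abelian eightfolds.
\newblock Preprint, \url{github.com/openai/math}, 2026.

\bibitem{riou}
Joël Riou.
\newblock Dualité de Spanier--Whitehead en géométrie algébrique.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 340:431--436, 2005.

\bibitem{rosas-soto}
Ivan Rosas-Soto.
\newblock Chow Künneth decomposition for étale motives.
\newblock arXiv:2403.00159, 2024.

\bibitem{schoen}
Chad Schoen.
\newblock Hodge classes on self-products of a variety with an automorphism.
\newblock {\em Compositio Math.}, 65:3--32, 1988.

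\bibitem{vishik}
Alexander Vishik.
\newblock Affine quadrics and the Picard group of the motivic category.
\newblock {\em Compos. Math.}, 155:1500--1520, 2019.

\bibitem{voevodsky}
Vladimir Voevodsky.
\newblock A nilpotence theorem for cycles algebraically equivalent to zero.
\newblock {\em Internat. Math. Res. Notices}, (4):187--198, 1995.

\bibitem{voisin}
Claire Voisin.
\newblock Remarks on zero-cycles of self-products of varieties.
\newblock In {\em Moduli of vector bundles}, Lecture Notes in Pure and Appl. Math. 179, pages 265--285. Dekker, 1996.

\bibitem{weil}
André Weil.
\newblock Abelian varieties and the Hodge ring.
\newblock In {\em Collected Papers}, volume III, pages 421--429. Springer, 1979.

\end{thebibliography}

\end{document}
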